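# A SHORT PROOF OF THE LAW OF LARGE NUMBERS AND CENTRAL LIMIT THEOREM FOR RANDOM SOLITONS OF THE FOCUSING NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girotti, Grava, McLaughlin and Najnudel proved that $N$-soliton solutions of the focusing Nonlinear Schrödinger equation, with i.i.d. eigenvalues and norming constants of order $1/N$, converge to a soliton gas solution with Gaussian fluctuations. We give a short proof of their Law of Large Numbers, Central Limit Theorem and correlation formula. The solution of the Riemann–Hilbert problem is unitary on the real line, so its analytic columns have length at most one. This gives a linearization with quadratic error that holds for every configuration of eigenvalues, and the three theorems then follow from one moment estimate. No small norm argument is needed. The proof applies to any eigenvalue distribution with compact support in the upper half-plane, and it gives rates of convergence.

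## 1. Introduction

This note concerns random multi-soliton solutions of the focusing Nonlinear Schrödinger (fNLS) equation

$$i\psi_t+\frac12\psi_{xx}+|\psi|^2\psi=0. \tag{1.1}$$

The description of a large collection of solitons as a gas goes back to Zakharov [14], and was extended to dense fNLS gases by El and Kamchatnov [7]. Bertola, Grava and Orsatti [3, 4] studied the limit in which the eigenvalues fill a planar domain, and observed Gaussian fluctuations numerically when the eigenvalues are random. For i.i.d. eigenvalues, Girotti, Grava, McLaughlin and Najnudel [8] then proved a Law of Large Numbers and a Central Limit Theorem, and found the limiting two-point function.

The proof in [8] compares the solution $\boldsymbol M_N$ of a random Riemann–Hilbert (RH) problem with the solution $\boldsymbol M$ of an averaged one. On the event where the two jump matrices are close, the ratio $\boldsymbol M_N\boldsymbol M^{-1}$ and its $x$-derivative are expanded in Neumann series of singular integral operators. The complementary event is handled by discretizing the contour, estimating high moments, and bounding the $N$-soliton solution by $\mathcal O(N)$ through the dressing method. Later work on other random soliton ensembles [9, 12] also uses a small norm argument on an event of high probability. We know of no other proof of the theorems of [8].

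Our observation is that no equation has to be solved for the ratio. Its additive jump involves $\boldsymbol M_N$ and $\boldsymbol M$ only through columns that have length at most one, by the maximum principle. Cauchy's formula therefore bounds the ratio directly, whether or not the jumps are close. This removes the singular integral operators, the Neumann series, the exceptional event and the dressing bound.

The model, the ratio $\boldsymbol M_N\boldsymbol M^{-1}$ and the limiting covariances are taken from [8], and the individual tools are known:

- Combining unitarity with the maximum principle is a standard way to bound Jost solutions. A recent instance is [2, Lemma 4.2], and unitarity also enters the Lipschitz estimates for RH factorizations in [1, Section 5.5]. For bounds on multi-solitons of finite density that are uniform in $N$, see [11].
- Our identity (3.7) is a spectral counterpart of the Wronskian relations between two potentials in [6].
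- The passage from a linearization to a Central Limit Theorem is the method of von Mises [13].

What we add is the use of these tools to obtain Proposition 3.2, which replaces the small norm analysis.

## 2. Statement of results

Fix a compact set $\mathcal D\subset\mathbb C_+$ and a smooth Jordan curve $\gamma_+\subset\mathbb C_+$ with $\mathcal D$ in its interior. Let $\gamma_-$ be the mirror image of $\gamma_+$ in the real axis, and let $\gamma=\gamma_+\cup\gamma_-$. Both curves run counterclockwise, so the $+$ side is the inside. We write

$$\theta(z)=2ixz+2itz^2,\qquad h^*(z)=\overline{h(\bar z)},\qquad d=\operatorname{dist}(\gamma,\mathbb R)>0 .$$

On matrices the operation $*$ acts entrywise, without transposition. Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm $\|\cdot\|$. The dependence on $(x,t)\in\mathbb R^2$ is often suppressed.

Multi-solitons and soliton gases are both described by the following form of the Zakharov–Shabat inverse problem [15].

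**Riemann–Hilbert Problem 2.1.** Given a finite complex measure $\nu$ on $\mathcal D$, put $f(z)=\int\frac{\mathrm d\nu(w)}{z-w}$. Find a $2\times2$ matrix function $\boldsymbol M(z;x,t)$ with the following properties.

1. $\boldsymbol M$ is analytic off $\gamma$ and continuous up to $\gamma$ from each side.
2. $\boldsymbol M_+=\boldsymbol M_-\boldsymbol J$ on $\gamma$, where
$$\boldsymbol J=\begin{pmatrix}1&0\\-e^{\theta}f&1\end{pmatrix}\ \text{ on }\gamma_+,\qquad \boldsymbol J=\begin{pmatrix}1&e^{-\theta}f^*\\0&1\end{pmatrix}\ \text{ on }\gamma_-. \tag{2.1}$$
3. $\boldsymbol M(z)=\boldsymbol I+\mathcal O(z^{-1})$ as $z\to\infty$.

The next statement is standard. Appendix A contains a full proof.

**Theorem 2.2 (Existence of the solution).** *For every $\nu$ and $(x,t)$, RH problem 2.1 has exactly one solution. It is smooth in $(x,t)$ and has the form*

$$\boldsymbol M=\begin{pmatrix}v^*&u\\-u^*&v\end{pmatrix},\qquad \det\boldsymbol M=uu^*+vv^*=1. \tag{2.2}$$

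*The function $\psi=2i\lim_{z\to\infty}zu(z)$ is a real-analytic solution of (1.1), and*

$$u_x=-2izu+\psi v,\qquad v_x=-\overline\psi u. \tag{2.3}$$

By (2.1), the second column $\boldsymbol m=(u,v)^\top$ has no jump on $\gamma_+$. It is therefore analytic in $\mathbb C\setminus\gamma_-$.

### 2.1. Random $N$-soliton solutions

Let $\mu$ be a probability measure on $\mathcal D$, and let $r:\mathcal D\to\mathbb C$ be bounded and Borel measurable. Let $\lambda_1,\lambda_2,\dots$ be i.i.d. with law $\mu$. We apply Theorem 2.2 to the two measures

$$\nu_N=\frac1N\sum_{k=1}^N r(\lambda_k)\delta_{\lambda_k},\qquad \nu=\mathbb E[\nu_N]=r\mu. \tag{2.4}$$

The objects attached to $\nu_N$ are denoted $f_N,\boldsymbol J_N,\boldsymbol M_N,\boldsymbol m_N=(u_N,v_N)^\top$ and $\psi_N$. This is RH problem 2.2 of [8], so $\psi_N$ is the $N$-soliton solution with eigenvalues $\lambda_k$ and norming constants $r(\lambda_k)/N$.

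The objects attached to $\nu=r\mu$ are denoted $f,\boldsymbol J,\boldsymbol M,\boldsymbol m=(u,v)^\top$ and $\psi_\infty$. This is the averaged RH problem 2.3 of [8], and $\psi_\infty$ is the soliton gas solution.

Throughout, $K\subset\mathbb R^2$ is compact, and $C$ denotes constants that depend only on $K,\mathcal D,\gamma,\mu$ and $r$.

**Theorem 2.3 (Law of Large Numbers).** *For all $N\ge1$,*

$$\mathbb E\Big[\sup_K|\psi_N-\psi_\infty|\Big]+\mathbb E\Big[\sup_K\big||\psi_N|^2-|\psi_\infty|^2\big|\Big]\le\frac C{\sqrt N}.$$

*Both suprema also tend to zero almost surely.*

The fluctuations are expressed through the two functions of [8, (5.5)–(5.6)]. For $w\in\mathcal D$ they are

$$G_1(w;x,t)=-2i\Big[e^\theta ru^2+\overline{e^\theta rv^2}\Big](w),\qquad G_2(w;x,t)=-4\,\partial_x\operatorname{Im}\big[e^\theta r\,uv\big](w). \tag{2.5}$$

**Theorem 2.4 (Central Limit Theorem).** *For every $(x,t)$, as $N\to\infty$,*

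$$\sqrt N(\psi_N-\psi_\infty)\to X^{G_1},\qquad \sqrt N\big(|\psi_N|^2-|\psi_\infty|^2\big)\to X^{G_2}$$

*jointly in distribution. The limits are centered Gaussian variables, the first complex and the second real, and for $j=1,2$*

$$\mathbb E\big[(X^{G_j})^2\big]=\int G_j^2\,\mathrm d\mu-\Big(\int G_j\,\mathrm d\mu\Big)^2,\qquad \mathbb E\big[|X^{G_j}|^2\big]=\int|G_j|^2\,\mathrm d\mu-\Big|\int G_j\,\mathrm d\mu\Big|^2. \tag{2.6}$$

The convergence also holds for the random functions on $K$, in the uniform norm; see Remark 5.1.

**Theorem 2.5 (Correlation functions).** *Uniformly for $\xi_1,\xi_2\in K$,*

$$\begin{aligned}&N\,\mathbb E\Big[(\psi_N-\psi_\infty)(\xi_1)\,\overline{(\psi_N-\psi_\infty)(\xi_2)}\Big]\\&\quad=\int G_1(\cdot\,;\xi_1)\overline{G_1(\cdot\,;\xi_2)}\,\mathrm d\mu-\int G_1(\cdot\,;\xi_1)\,\mathrm d\mu\ \overline{\int G_1(\cdot\,;\xi_2)\,\mathrm d\mu}+\mathcal O(N^{-1/2}).\end{aligned} \tag{2.7}$$

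*Remark* 2.6. Taking $\mu$ uniform on a domain with closure $\mathcal D$, and $r$ of class $\mathcal C^1$, we recover Theorems 2.5–2.8 of [8] from Theorems 2.2–2.5 above.

**Outline of the manuscript.** Section 3 contains the deterministic estimate on which everything rests. Theorems 2.3, 2.4 and 2.5 are deduced from it in Sections 4, 5 and 6. Appendix A is independent of those sections.

## 3. Error analysis by the maximum principle

Let $\boldsymbol h$ be a $\mathbb C^2$-valued function that is analytic in $\mathbb C_+$ and continuous on $\mathbb C_+\cup\mathbb R\cup\{\infty\}$. The maximum principle, applied to the inner product of $\boldsymbol h$ with each unit vector, gives

$$\sup_{\mathbb C_+}|\boldsymbol h|\le\sup_{\mathbb R}|\boldsymbol h|. \tag{3.1}$$

**Lemma 3.1.** *For every configuration of eigenvalues, $|\boldsymbol m_N|\le1$ and $|\boldsymbol m|\le1$ on $\mathbb C_+\cup\mathbb R$.*

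*Proof.* On the real line (2.2) reads $|u|^2+|v|^2=1$, and likewise $|u_N|^2+|v_N|^2=1$. Apply (3.1). □

To measure the distance between the two RH problems, we set

$$\Delta=e^\theta(f_N-f),\qquad \varepsilon_N(x,t)=\frac1\pi\int_{\gamma_+}|\Delta(s)|\,|\mathrm ds|.$$

For a bounded function $G$ on $\mathcal D$, we denote its normalized linear statistic by

$$S_N^G=\frac1{\sqrt N}\sum_{k=1}^N\Big(G(\lambda_k)-\int G\,\mathrm d\mu\Big).$$

**Proposition 3.2.** *For every $N$, every $\lambda_1,\dots,\lambda_N\in\mathcal D$ and every $(x,t)$,*

$$|\psi_N-\psi_\infty|\le\varepsilon_N, \tag{3.2}$$

$$\Big|\psi_N-\psi_\infty-\frac1{\sqrt N}S_N^{G_1}\Big|\le\frac{\varepsilon_N^2}{d}. \tag{3.3}$$

*Proof.* The ratio $\boldsymbol{\mathcal E}=\boldsymbol M_N\boldsymbol M^{-1}$ is analytic off $\gamma$ and tends to $\boldsymbol I$ at infinity. By Cauchy's formula,

$$\boldsymbol{\mathcal E}(z)=\boldsymbol I+\frac1{2\pi i}\int_\gamma\frac{\boldsymbol V(s)}{s-z}\,\mathrm ds,\qquad \boldsymbol V=\boldsymbol{\mathcal E}_+-\boldsymbol{\mathcal E}_-=(\boldsymbol M_N)_-\big(\boldsymbol J_N\boldsymbol J^{-1}-\boldsymbol I\big)\boldsymbol M_-^{-1}. \tag{3.4}$$

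The middle factor has a single nonzero entry. It is $-\Delta$ in position $(2,1)$ on $\gamma_+$, and $\Delta^*$ in position $(1,2)$ on $\gamma_-$. By (2.2), the rows of $\boldsymbol M^{-1}$ are $(v,-u)$ and $(u^*,v^*)$. Hence

$$\boldsymbol V=\Delta\begin{pmatrix}u_N\\v_N\end{pmatrix}\begin{pmatrix}-v&u\end{pmatrix}\ \text{ on }\gamma_+,\qquad \boldsymbol V=\Delta^*\begin{pmatrix}v_N^*\\-u_N^*\end{pmatrix}\begin{pmatrix}u^*&v^*\end{pmatrix}\ \text{ on }\gamma_-. \tag{3.5}$$

All four vectors have length at most one by Lemma 3.1, so $\int_\gamma\|\boldsymbol V\|\,|\mathrm ds|\le2\pi\varepsilon_N$. For real $z$, formula (3.4) then gives $\|\boldsymbol{\mathcal E}(z)-\boldsymbol I\|\le\varepsilon_N/d$. Since $\boldsymbol m_N-\boldsymbol m=(\boldsymbol{\mathcal E}-\boldsymbol I)\boldsymbol m$, we obtain

$$|\boldsymbol m_N-\boldsymbol m|\le\varepsilon_N/d \tag{3.6}$$

on $\mathbb R$. By (3.1) the same bound holds in $\mathbb C_+$, and in particular on $\gamma_+$.

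Next, (3.4) gives $\psi_N-\psi_\infty=2i\lim_{z\to\infty}z\,\boldsymbol{\mathcal E}_{12}=-\frac1\pi\int_\gamma\boldsymbol V_{12}\,\mathrm ds$. Reflection reverses orientation, so $\int_{\gamma_-}h^*\,\mathrm ds=-\overline{\int_{\gamma_+}h\,\mathrm ds}$. Together with (3.5), this yields the exact identity

$$\psi_N-\psi_\infty=-\frac1\pi\left(\int_{\gamma_+}\Delta\,u_Nu\,\mathrm ds-\overline{\int_{\gamma_+}\Delta\,v_Nv\,\mathrm ds}\right). \tag{3.7}$$

As $|u_Nu|+|v_Nv|\le|\boldsymbol m_N||\boldsymbol m|\le1$, inequality (3.2) follows.

Now replace $(u_N,v_N)$ by $(u,v)$ on the right of (3.7). By (3.6), this changes its value by at most

$$\frac1\pi\int_{\gamma_+}|\Delta|\,|\boldsymbol m_N-\boldsymbol m|\,|\boldsymbol m|\,|\mathrm ds|\le\frac{\varepsilon_N^2}d.$$

For $h$ analytic in $\mathbb C_+$, Fubini's theorem and Cauchy's formula give $\int_{\gamma_+}\Delta\,h\,\mathrm ds=2\pi i\int e^\theta h\,\mathrm d(\nu_N-\nu)$. After the replacement, the right side of (3.7) is therefore

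$$-2i\left(\int e^\theta u^2\,\mathrm d(\nu_N-\nu)+\overline{\int e^\theta v^2\,\mathrm d(\nu_N-\nu)}\right)=\frac1{\sqrt N}S_N^{G_1}.$$

This proves (3.3). □

## 4. Convergence in mean: proof of Theorem 2.3

We need only one probabilistic estimate.

**Lemma 4.1.** *The random variable $\eta_N=\sup_K\varepsilon_N$ satisfies $\mathbb E[\eta_N^p]\le CN^{-p/2}$ for $1\le p\le4$.*

*Proof.* By Jensen's inequality it suffices to treat $p=4$. For $s\in\gamma_+$, write

$$f_N(s)-f(s)=\frac1N\sum_{k=1}^NY_k,\qquad Y_k=\frac{r(\lambda_k)}{s-\lambda_k}-f(s).$$

The $Y_k$ are independent, centered, and bounded by $B=2\sup|r|/\operatorname{dist}(\gamma_+,\mathcal D)$. The expectation $\mathbb E[Y_j\overline{Y_k}Y_l\overline{Y_n}]$ vanishes unless the indices coincide in pairs, which leaves at most $3N^2$ quadruples. Thus $\mathbb E|f_N(s)-f(s)|^4\le3B^4N^{-2}$. Since $e^\theta$ is bounded on $\gamma_+\times K$, Hölder's inequality gives

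$$\mathbb E[\eta_N^4]\le C\int_{\gamma_+}\mathbb E|f_N(s)-f(s)|^4\,|\mathrm ds|\le CN^{-2}.\qquad\square$$

**Proof of Theorem 2.3.** We have

$$|\psi_N|^2-|\psi_\infty|^2=2\operatorname{Re}\big[\overline{\psi_\infty}(\psi_N-\psi_\infty)\big]+|\psi_N-\psi_\infty|^2, \tag{4.1}$$

and $\psi_\infty$ is bounded on $K$. By (3.2), both suprema in the theorem are at most $C(\eta_N+\eta_N^2)$, so Lemma 4.1 gives the bound in mean. The lemma also shows that $\mathbb E\sum_N\eta_N^4<\infty$, whence $\eta_N\to0$ almost surely. □

## 5. Convergence to a Gaussian random variable: proof of Theorem 2.4

We first relate $G_2$ to $G_1$. By (2.3) and $\theta_x=2iz$,

$$\partial_x(e^\theta uv)=e^\theta\big(\psi_\infty v^2-\overline{\psi_\infty}u^2\big).$$

Consequently

$$G_2=4\operatorname{Im}\Big[\overline{\psi_\infty}\Big(e^\theta ru^2+\overline{e^\theta rv^2}\Big)\Big]=2\operatorname{Re}\big[\overline{\psi_\infty}\,G_1\big],$$

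and so $S_N^{G_2}=2\operatorname{Re}[\overline{\psi_\infty}S_N^{G_1}]$. Proposition 3.2 and (4.1) now give, everywhere on $K$,

$$\Big|\sqrt N(\psi_N-\psi_\infty)-S_N^{G_1}\Big|+\Big|\sqrt N\big(|\psi_N|^2-|\psi_\infty|^2\big)-S_N^{G_2}\Big|\le C\sqrt N\,\eta_N^2. \tag{5.1}$$

By Lemma 4.1, the right side is $\mathcal O(N^{-1/2})$ in $L^2(\mathbb P)$.

For fixed $(x,t)$, the pair $(S_N^{G_1},S_N^{G_2})$ is a normalized sum of bounded, centered, i.i.d. vectors in $\mathbb C\times\mathbb R$. By the classical Central Limit Theorem it converges to a centered Gaussian vector with the second moments (2.6). Slutsky's lemma and (5.1) finish the proof. □

*Remark* 5.1. The convergence holds in distribution in $C(K;\mathbb C\times\mathbb R)$. Indeed, by the proof of Proposition 3.2, $S_N^{G_1}$ is the image of $\sqrt N(f_N-f)$ under the bounded real-linear map

$$L^2(\gamma_+)\to C(K),\qquad g\mapsto-\frac1\pi\left(\int_{\gamma_+}e^\theta gu^2\,\mathrm ds-\overline{\int_{\gamma_+}e^\theta gv^2\,\mathrm ds}\right),$$

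and $S_N^{G_2}$ is a bounded real-linear image of $S_N^{G_1}$. In a separable Hilbert space, normalized sums of centered i.i.d. vectors with finite second moment converge in distribution to a Gaussian vector [10, Chapter 10]. This applies to $\sqrt N(f_N-f)$, and the error (5.1) is uniform on $K$.

## 6. Correlation functions: proof of Theorem 2.5

For $j=1,2$, put $Z_j=\sqrt N(\psi_N-\psi_\infty)(\xi_j)$, and let $L_j$ be the value of $S_N^{G_1}$ at $\xi_j$. Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. Proposition 3.2 and Lemma 4.1 give $\|Z_j\|_2\le C$ and $\|Z_j-L_j\|_2\le CN^{-1/2}$. Hence

$$\big|\mathbb E[Z_1\overline{Z_2}]-\mathbb E[L_1\overline{L_2}]\big|\le\|Z_1-L_1\|_2\|Z_2\|_2+\|L_1\|_2\|Z_2-L_2\|_2\le CN^{-1/2}.$$

Since the $\lambda_k$ are i.i.d., $\mathbb E[L_1\overline{L_2}]$ equals the main term of (2.7) for every $N$. □

## Appendix A. Existence of the solution of the Riemann–Hilbert problem

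We prove Theorem 2.2 for an arbitrary finite complex measure $\nu$ on $\mathcal D$. The argument is an elementary case of Zhou's vanishing lemma [16], followed by the usual derivation of the Lax pair. Other existence proofs can be found in [5, Appendix B] for multi-solitons and in [4] for the gas.

**Uniqueness and symmetry.** Since $\det\boldsymbol J=1$, the determinant of a solution is entire, and it equals $1$ by Liouville's theorem. In the same way, the ratio of two solutions equals $\boldsymbol I$. Let $\boldsymbol\sigma_2=\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$. Because $\boldsymbol J=\boldsymbol\sigma_2\boldsymbol J^*\boldsymbol\sigma_2$, uniqueness forces $\boldsymbol M=\boldsymbol\sigma_2\boldsymbol M^*\boldsymbol\sigma_2$. This proves (2.2).

**Existence.** For $h\in C(\mathcal D)$, define $Th$ by

$$(Th)^*(z)=\int\frac{e^{\theta(w)}h(w)}{z-w}\,\mathrm d\nu(w).$$

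The function $Th$ is analytic off the mirror image of $\mathcal D$ and is $\mathcal O(z^{-1})$ at infinity. On $\mathbb C_+$, both $Th$ and its derivative are bounded by a constant times $\sup|h|$. By the Arzelà–Ascoli theorem, $T$ is a compact real-linear operator on $C(\mathcal D)$. We claim that the system

$$p=-Tq,\qquad q=1+Tp \tag{A.1}$$

is uniquely solvable in $C(\mathcal D)^2$.

By the Fredholm alternative, it suffices to show that $p=-Tq$ and $q=Tp$ imply $p=q=0$. Extend $p$ and $q$ by these two formulas. Closing the contour in $\mathbb C_+$, we find

$$\int_{\mathbb R}|q|^2\,\mathrm dz=\int_{\mathbb R}q\,(Tp)^*\,\mathrm dz=2\pi i\int e^\theta pq\,\mathrm d\nu=\int_{\mathbb R}p\,(Tq)^*\,\mathrm dz=-\int_{\mathbb R}|p|^2\,\mathrm dz.$$

So $p$ and $q$ vanish on $\mathbb R$, and hence in $\mathbb C_+$. The claim follows.

Now let $(p,q)$ solve (A.1), extend it by (A.1), and put

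$$\boldsymbol X=\begin{pmatrix}q^*&p\\-p^*&q\end{pmatrix}.$$

Define $\boldsymbol M=\boldsymbol X$ outside $\gamma$, and $\boldsymbol M=\boldsymbol X\boldsymbol J$ inside $\gamma_\pm$, with $\boldsymbol J$ given there by the corresponding formula in (2.1). The jump and the normalization hold by construction.

It remains to check analyticity inside $\gamma$. Inside $\gamma_+$, the second column of $\boldsymbol M$ is $(p,q)^\top$, which is analytic. By (A.1), the first column is

$$\begin{pmatrix}1\\0\end{pmatrix}+\int\frac{\boldsymbol g(w)-\boldsymbol g(z)}{z-w}\,\mathrm d\nu(w),\qquad \boldsymbol g=e^\theta\begin{pmatrix}p\\q\end{pmatrix}.$$

The singularity at $z=w$ is removable, so this column extends analytically across $\mathcal D$. Analyticity inside $\gamma_-$ follows because both $\boldsymbol X$ and $\boldsymbol J$ are invariant under $\boldsymbol A\mapsto\boldsymbol\sigma_2\boldsymbol A^*\boldsymbol\sigma_2$.

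**The differential equations.** The operator $T$ is real-analytic in $(x,t)$ in operator norm. Hence the solution of (A.1) is real-analytic in $(x,t)$, and so are $\boldsymbol M$, its boundary values and its Laurent coefficients at infinity. Write

$$u=\frac{a_1}z+\frac{a_2}{z^2}+\cdots,\qquad v=1+\frac{b_1}z+\cdots,\qquad \psi=2ia_1.$$

By (2.2), the coefficient of $z^{-1}$ in $\boldsymbol M$ is the traceless matrix $\boldsymbol M^{(1)}=\left(\begin{smallmatrix}-b_1&a_1\\-\overline{a_1}&b_1\end{smallmatrix}\right)$.

Let $\boldsymbol\sigma_3=\operatorname{diag}(1,-1)$. The jump of $\boldsymbol\Phi=\boldsymbol Me^{-\theta\boldsymbol\sigma_3/2}$ does not depend on $(x,t)$. Therefore the functions

$$\boldsymbol\Phi_x\boldsymbol\Phi^{-1}=(\boldsymbol M_x-iz\boldsymbol M\boldsymbol\sigma_3)\boldsymbol M^{-1},\qquad(\boldsymbol\Phi_t-z\boldsymbol\Phi_x)\boldsymbol\Phi^{-1}=(\boldsymbol M_t-z\boldsymbol M_x)\boldsymbol M^{-1}$$

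are entire. Expanding at infinity and applying Liouville's theorem, we get

$$\boldsymbol M_x=-iz[\boldsymbol\sigma_3,\boldsymbol M]+\begin{pmatrix}0&\psi\\-\overline\psi&0\end{pmatrix}\boldsymbol M,\qquad \boldsymbol M_t=z\boldsymbol M_x-\boldsymbol M^{(1)}_x\boldsymbol M. \tag{A.2}$$

The second column of the first equation is (2.3). At order $z^{-1}$ it gives

$$a_2=a_1b_1+\tfrac i2\partial_xa_1,\qquad \partial_xb_1=\tfrac i2|\psi|^2.$$

The second of these is the reconstruction formula for $|\psi|^2$ used in [8]. Finally, the $(1,2)$ entry of the second equation in (A.2), at order $z^{-1}$, reads

$$\partial_ta_1=\partial_xa_2+a_1\partial_xb_1-b_1\partial_xa_1=\tfrac i2\partial_x^2a_1+i|\psi|^2a_1.$$

Since $\psi=2ia_1$, this is (1.1). □
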